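\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MA}{\mathcal A}
\newcommand{\MB}{\mathcal B}
\newcommand{\MU}{\mathcal U}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bs}{\bar\sigma}

\title{\bf Coloring Chains and Rankings\\ for Compression with Uncertain Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deterministic compression with uncertain priors leads to coloring problems for two families of graphs, both originating with Haramaty and Sudan. For the chain graph $U(m,R,\delta)$, Golowich showed that the chromatic number has order $\log^{(2\delta)}m$, with a coefficient between exponential and doubly exponential in $R$. We place the coefficient between $2^{R-2\delta-1}$ and $O(R4^R)$, so it is $2^{\Theta(R)}$ whenever $R\ge3\delta$. We then show that the uncertainty graph $\MU_{N,\ell}$, whose vertices are rankings of $N$ items, has chromatic number polynomial in $\ell$ and independent of $N$. This answers a question of Haramaty and Sudan: if the rankings of Alice and Bob differ by at most $\ell$ places on every item, then Alice can identify her top item with $O(\log(\ell+1))$ bits, with no randomness and no error.
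\end{abstract}

\section{Introduction}

We study two graph coloring problems. In the first, a \emph{chain} of length $\delta$ is a sequence $\MA=\langle A_0,\ldots,A_\delta\rangle$ of sets with $A_0\subseteq\cdots\subseteq A_\delta$ and $|A_0|=1$. The vertices of the \emph{chain graph} $U(m,R,\delta)$ are the chains of length $\delta$ in an $m$-element set with $|A_\delta|\le R$. Chains $\MA$ and $\MB$ are adjacent if
\[
A_0\ne B_0,\qquad\text{and}\qquad A_i\subseteq B_{i+1},\quad B_i\subseteq A_{i+1}\quad\text{for }0\le i<\delta .
\]
Haramaty and Sudan \cite{HS} colored this graph with $2^{O(R)}\log^{(\delta)}m$ colors. Golowich \cite{Gol} doubled the number of logarithms, proving that for fixed $R\ge2\delta+1$ and $m\to\infty$,
\begin{equation}\label{eq:old}
2^{(R-2\delta-4)/2}\log^{(2\delta)}m-o(1)\le\chi(U(m,R,\delta))\le2^{2^{2R+2}}\log^{(2\delta)}m,
\end{equation}
and posed the problem of closing the gap. For $\delta=1$ the coefficient was already known up to a factor $O(R)$, by work of Erd\H os et al.~\cite{EFH} and of Szegedy and Vishwanathan \cite{SV} on local colorings.

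In the second problem the nested sets continue until they exhaust the universe. A \emph{ranking} is a bijection $p:[N]\to[N]$, where $p(y)$ is the rank of the item $y$, and its \emph{top item} is $\alpha_p=p^{-1}(1)$. The \emph{uncertainty graph} $\MU_{N,\ell}$ of \cite{HS} joins rankings $p$ and $q$ when $\alpha_p\ne\alpha_q$ and $\|p-q\|_\infty\le\ell$. The bounds given in \cite{HS} are $O(\ell^2\log N)$ and $2^{O_\ell(\log^*N)}$, and it was left open whether $\chi(\MU_{N,\ell})$ is bounded independently of $N$. In this paper we remove the extra exponential from (\ref{eq:old}), and we show that $\chi(\MU_{N,\ell})$ is bounded.

{\bf Notation.} We write $\log$ for the base-2 logarithm and $\log^{(j)}$ for the $j$-fold iterate of $x\mapsto\max\{1,\log x\}$. The $s$th smallest element of a finite set $X$ is $X(s)$, and $s$ is its \emph{position}. Chromatic numbers and distances in a digraph refer to the underlying graph. We use two elementary facts without comment. The chromatic number of a union of graphs is at most the product of their chromatic numbers. Also, if $f$ is a real function on the vertices, then the edges $vw$ with $1\le|f(v)-f(w)|\le L$ are properly colored by $\lfloor f\rfloor$ modulo $\lceil L\rceil+2$.

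\subsection{Motivation}

Alice draws a message from a distribution $P$ and wants to send it to Bob, whose prior $Q$ is within a factor $2^\Delta$ of $P$ at every point. With shared randomness, $H(P)+2\Delta+O(1)$ bits suffice in expectation \cite{JKKS}; see \cite{BJ} for nearly matching lower bounds. The deterministic schemes of \cite{HS} have lengths that grow with the size $N$ of the universe. One of them sends the color of a chain formed from the messages of probability comparable to Alice's, which is the reason for studying $U(m,R,\delta)$.

Haramaty and Sudan isolate the difficulty in the question with which their paper begins. Alice and Bob have ranked $N$ movies, and the two ranks of each movie differ by at most $2$. Can Alice tell Bob her favorite using a number of bits independent of $N$? Two rankings that are close to Bob's and have different top items must receive different messages, so a bounded coloring of $\MU_{N,4}$ would give a positive answer. They also show that no bounded coloring can depend only on a bounded number of leading items.

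\subsection{Overview of results}

Sections \ref{sec:chain} and \ref{sec:lower} prove the two halves of our result on chains.

\begin{theorem}\label{thm:chain}
There is an absolute constant $C$ such that for all $m,\delta\ge1$ and $R\ge2$,
\[
\chi(U(m,R,\delta))\le CR4^R\bigl(\log^{(2\delta)}m+\delta\log R\bigr).
\]
For fixed $R\ge2\delta+1$ and $m\to\infty$,
\[
\chi(U(m,R,\delta))\ge\bigl(2^{R-2\delta-1}-o(1)\bigr)\log^{(2\delta)}m .
\]
\end{theorem}

Thus the coefficient of $\log^{(2\delta)}m$ is $2^{\Theta(R)}$ for $R\ge3\delta$. Both bounds are new for $\delta\ge2$. The upper bound also applies to the subgraphs $W_r$, $Y$ and $Z$ considered in \cite{Gol}.

Sections \ref{sec:height} and \ref{sec:rank} prove our result on rankings.

\begin{theorem}\label{thm:rank}
There is an absolute constant $C$ such that $\chi(\MU_{N,\ell})\le(\ell+1)^C$ for all $N,\ell\ge1$.
\end{theorem}

For $N>\ell$, permuting the first $\ell+1$ items produces a clique of size $\ell+1$. Hence $\log\chi(\MU_{N,\ell})=\Theta(\log(\ell+1))$. The polynomial dependence on $\ell$ lets us send any item efficiently.

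\begin{corollary}\label{cor:compress}
Suppose Alice ranks $[N]$ in decreasing order of probability under $P$, and Bob holds a ranking that differs from hers by at most $\ell\ge1$ places on every item. There is a deterministic one-way scheme, with no error, that sends an item drawn from $P$ using $O(H(P)+\log(\ell+1))$ bits in expectation.
\end{corollary}

The upper bound in Theorem \ref{thm:chain} uses the highest differing binary digit of two integers, as in the algorithm of Cole and Vishkin \cite{CV}; related iterated-logarithm bounds for type-graphs are in \cite{AKRR}. Its last step combines the independent families used in \cite{EFH,SV,Gol} with the isolation argument of \cite{Lin,HS}. The lower bound applies a theorem of \cite{Gol} to a better base graph.

For Theorem \ref{thm:rank}, we place the items on a line and regard the rank of an item as the time at which it appears. Along an edge the top item moves across an interval of the line. If that interval and the ones beside it fill up at the same times, a count of items distinguishes the two ends of the edge. Otherwise a nearby interval receives an item earlier, and we measure distance from that item. These measurements occur on unboundedly many time scales, and Lemma \ref{lem:merge} merges them. That lemma is modeled on marker and long-cover constructions in dynamics \cite{BLR,Gut} and on the union theorem for asymptotic dimension \cite{BD}, but it uses no result from those papers.

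\section{Upper bound for chain graphs}\label{sec:chain}

\subsection{Profiles: basic facts}

Take the ground set to be $\{0,\ldots,m-1\}$. A \emph{node of height} $h\ge0$ is an interval $[i2^{h+1},(i+1)2^{h+1})$ with $i\ge0$ an integer. A set \emph{splits} a node if it meets both its lower and its upper half. Distinct integers $x,y\ge0$ split exactly one node, whose height we denote by $\partial(x,y)$. If $x<y<z$, then $\partial(x,y)\ne\partial(y,z)$, and $\partial(x,z)$ is the larger of the two.

Let $\partial X$ be the set of heights of the nodes split by $X$. A nonempty set $X$ splits exactly $|X|-1$ nodes, one for each pair of consecutive elements. Therefore
\begin{equation}\label{eq:mono}
X\subseteq Y\quad\Longrightarrow\quad\partial X\subseteq\partial Y\ \text{ and }\ |\partial Y|-|\partial X|\le|Y|-|X| .
\end{equation}
For a subset $X$ of the ground set, $\partial^{2\delta-1}X\subseteq\{0,\ldots,M-1\}$, where $M=\lceil\log^{(2\delta-1)}m\rceil$.

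\begin{definition}
Let $\langle A_0,\ldots,A_f\rangle$ be a chain with $f\in\{\delta-1,\delta\}$, and put $X_j=\partial^jA_f$. Its \emph{profile} records:
\begin{enumerate}
\item[(a)] for each $i\le f$, the positions in $A_f$ of the elements of $A_i$;
\item[(b)] for $0\le j\le2\delta-2$ and $s<s'\le|X_j|$, the position in $X_{j+1}$ of $\partial(X_j(s),X_j(s'))$;
\item[(c)] the set $X_{2\delta-1}$.
\end{enumerate}
\end{definition}

The entries with $s'=s+1$ determine (b). So the number $T$ of profiles of vertices of $U(m,R,\delta)$ is at most $(\delta+2)^RR^{2\delta R}(M+1)^R$, and
\begin{equation}\label{eq:profiles}
\ln T=O\bigl(R(\log^{(2\delta)}m+\delta\log R)\bigr).
\end{equation}
For a vertex $\MA$, let $\pi(\MA)$ be the profile of the shorter chain $\langle A_0,\ldots,A_{\delta-1}\rangle$, and put
\[
P_\MA=\partial^{2\delta-2}A_{\delta-1},\qquad Q_\MA=\partial^{2\delta-2}A_\delta .
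\]

\begin{lemma}\label{lem:thread}
If $\MA$ and $\MB$ are adjacent and $\pi(\MA)=\pi(\MB)$, then $P_\MA\ne P_\MB$.
\end{lemma}
\begin{proof}
Let $X_j=\partial^jA_{\delta-1}$, and let $f_j$ be the increasing bijection from $X_j$ to $\partial^jB_{\delta-1}$. Equality of profiles gives $f_0(A_i)=B_i$ for $i<\delta$, and $f_{j+1}(\partial(x,y))=\partial(f_j(x),f_j(y))$. A \emph{thread of length $k\ge1$ at level $j$} is a sequence $y_0,\ldots,y_k$ with $y_0\ne y_1$ such that $y_i\in X_j$ and $y_{i+1}=f_j(y_i)$ for $i<k$. Since $f_j$ is increasing, a thread is strictly monotone.

Let $A_0=\{x_0\}$. For $0\le i<\delta$ we obtain inductively $x_{i+1}=f_0(x_i)\in B_i\subseteq A_{i+1}$. For $0\le i<\delta-1$, the inclusion $x_{-i}\in A_i\subseteq B_{i+1}$ allows us to define $x_{-i-1}=f_0^{-1}(x_{-i})\in A_{i+1}$. As $x_1\ne x_0$, the sequence $x_{1-\delta},\ldots,x_\delta$ is a thread of length $2\delta-1$ at level $0$.

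If $y_0,\ldots,y_k$ is a thread at level $j$ with $k\ge2$, then the numbers $\partial(y_i,y_{i+1})$ form a thread of length $k-1$ at level $j+1$. Its first two terms differ because $y_0,y_1,y_2$ is monotone. Hence there is a thread at level $2\delta-2$, and the increasing bijection from $P_\MA$ to $P_\MB$ is not the identity.
\end{proof}

\subsection{Constructing the coloring}

We attach to $\MA$ a partial function $F_\MA$ from $[R]\times\{0,\ldots,M-1\}$ to $\{\text{lower},\text{upper}\}$. Consider each node $u$ that is split by $Q_\MA$ and meets $P_\MA$ in exactly one half. Let $h$ be its height and let $s$ be least with $P_\MA(s)\in u$. We define $F_\MA(s,h)$ to be that half. The pair $(s,h)$ determines $u$, so $F_\MA$ is well defined. By (\ref{eq:mono}), its domain has size at most $|Q_\MA|-|P_\MA|\le R-|A_{\delta-1}|$.

\begin{lemma}\label{lem:conflict}
If $\MA$ and $\MB$ are adjacent and $\pi(\MA)=\pi(\MB)$, then $F_\MA$ and $F_\MB$ take different values at some common point of their domains.
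\end{lemma}
\begin{proof}
Write $P=P_\MA$ and $P'=P_\MB$. These sets have equal size, and both lie in $Q_\MA\cap Q_\MB$. Parts (b) and (c) of the profile give $\partial(P(s),P(s'))=\partial(P'(s),P'(s'))$ for all $s\ne s'$. By Lemma \ref{lem:thread} we may choose $s_0$ with $P(s_0)\ne P'(s_0)$ so as to maximize $h=\partial(P(s_0),P'(s_0))$. Let $u$ be the node split by these two elements. It is split by both $Q_\MA$ and $Q_\MB$. By maximality, $P(s)\in u$ if and only if $P'(s)\in u$. Let $\Sigma$ be the set of such $s$.

Suppose that $P$ or $P'$ splits $u$. Then some $s,s+1\in\Sigma$ satisfy $\partial(P(s),P(s+1))=h=\partial(P'(s),P'(s+1))$. For both sets, the positions of $\Sigma$ up to $s$ then lie in the lower half and the others in the upper half. This contradicts the choice of $s_0$. So $P\cap u$ and $P'\cap u$ lie in opposite halves, and the two functions disagree at $(\min\Sigma,h)$.
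\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:chain}]
We use a separate palette for each value of $r=|A_{\delta-1}|$. Let $L(\MA)$ be the set of profiles of the chains $\langle B_0,\ldots,B_{\delta-1}\rangle$ with $A_{i-1}\subseteq B_i\subseteq A_{i+1}$ for all $i$, where $A_{-1}=\emptyset$. It contains $\pi(\MA)$, and it contains $\pi(\MB)$ for every neighbor $\MB$. Such a chain is specified by the index at which each element of $A_\delta$ enters it, if it does. There are at most three choices for an element of $A_{\delta-1}$ and two for any other element. Thus $|L(\MA)|\le D:=3^r2^{R-r}$.

The profile of $\MA$ determines the positions of $\partial^jY$ in $\partial^jA_\delta$ from the positions of $Y\subseteq A_\delta$, for $j\le 2\delta-1$. It also determines the heights of the nodes split by $Q_\MA$, and the positions of the elements in each of their halves. Hence it determines $\pi(\MA)$, $L(\MA)$ and $F_\MA$.

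Choose a uniformly random function $F:[R]\times\{0,\ldots,M-1\}\to\{\text{lower},\text{upper}\}$. Independently, form a set $\Lambda$ by including each profile of a chain of length $\delta-1$ with probability $1/D$. Say that $(F,\Lambda)$ \emph{fits} $\MA$ if $F$ extends $F_\MA$ and $\Lambda\cap L(\MA)=\{\pi(\MA)\}$. This has probability at least $2^{r-R}/(eD)$, and the event depends on $\MA$ only through its profile. By the union bound, there is a list of $O(3^r4^{R-r}(1+\ln T))$ pairs such that every vertex with $|A_{\delta-1}|=r$ is fitted by one of them. Color each vertex by such a pair.

Suppose one pair fits adjacent vertices $\MA$ and $\MB$. Then $\pi(\MB)\in\Lambda\cap L(\MA)$, so $\pi(\MB)=\pi(\MA)$, and Lemma \ref{lem:conflict} gives a contradiction. Since $\sum_r3^r4^{R-r}\le4^{R+1}$, the bound follows from (\ref{eq:profiles}).
\end{proof}

\section{Height functions and upper bounds}\label{sec:height}

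This section proves a general coloring result, Proposition \ref{prop:anchor}, which we apply to rankings in Section \ref{sec:rank}.

\subsection{Merging height functions}

Let $G$ be a finite digraph without loops or opposite arcs, in which every arc $vw$ has a weight $c(v,w)\in[-1,1]$. Put $c(w,v)=-c(v,w)$. A walk $W$ may traverse arcs in either direction. Its length is $|W|$, and $c(W)$ is the sum of the weights of its steps. The \emph{error} of $h:V(G)\to\BR$ on a step from $v$ to $w$ is $|h(w)-h(v)-c(v,w)|$.

\begin{definition}
A function $h$ is \emph{$r$-accurate at $v$} if its error is at most $1/r$ on every step of every walk of length at most $r$ starting at $v$. The weighted digraph is \emph{$(k,r)$-flat} if there are $k$ functions such that at each vertex at least one of them is $r$-accurate.
\end{definition}

\begin{lemma}\label{lem:merge}
Let $r\ge2400$ be an integer. If $G$ is $(3,r^3)$-flat, then it is $(2,r)$-flat.
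\end{lemma}
\begin{proof}
Put $\rho=r^3$, and let $h_1,h_2,h_3$ be the given functions. Let $U_k$ be the set of vertices $v$ such that $h_k$ has error at most $1/\rho$ on all steps of walks of length at most $\rho/2$ from $v$. Along such a walk $W$, the change in $h_k$ is within $1/2$ of $c(W)$. For every vertex there is a $k$ such that all vertices within distance $\rho/2$ of it lie in $U_k$.

Set $(\lambda_1,\lambda_2,\lambda_3)=(180r,60r,20r)$, and define successively
\[
M_k=\{v\in U_k:\ \dist(h_k(v),\lambda_k\BZ)\le1,\ \ \dist_G(v,M_1\cup\cdots\cup M_{k-1})>5r\},
\]
where the last condition is vacuous for $k=1$. Let $M=M_1\cup M_2\cup M_3$.

We claim that every walk $W$ with $|W|\le\rho/4$ and $|c(W)|\ge600r$ meets $M$. Choose $k$ so that all vertices of $W$ lie in $U_k$. Along $W$ the function $h_k$ changes by more than $3\lambda_k$, in steps of size at most $2$. So $W$ has three vertices whose $h_k$-values are within $1$ of three consecutive multiples of $\lambda_k$. If none lies in $M_k$, then two of them are within distance $5r$ of vertices $y,y'\in M_{k'}$, for one and the same $k'<k$. Joining $y$ to $y'$ through the part of $W$ between these two vertices gives a walk of length at most $\rho/4+10r\le\rho/2$. Comparing its weight first with $h_k$ and then with $h_{k'}$, we find
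\[
2<\lambda_k-10r-3\le|h_{k'}(y)-h_{k'}(y')|\le2\lambda_k+10r+3<\lambda_{k'}-2 .
\]
But the middle quantity is within $2$ of a multiple of $\lambda_{k'}$. This proves the claim.

Since $600r^2\le\rho/4$, each walk of length $600r^2$ in $G-M$ has weight less than $600r$ in absolute value. Given a closed walk $W$ in $G-M$, traverse it $600r^2$ times and cut the result into $|W|$ pieces of that length. This shows that $|c(W)|\le|W|/r$. Consequently, for $v\notin M$,
\[
g_2(v)=\min\{c(W)+|W|/r:\ W\text{ is a walk in }G-M\text{ ending at }v\}
\]
is finite. Appending a step in either direction shows that $g_2$ has error at most $1/r$ on every arc of $G-M$. Next put $g_1=h_k$ on the vertices within distance $2r$ of $M_k$. This is consistent because the sets $M_k$ are more than $5r$ apart. Extend $g_1$ and $g_2$ arbitrarily to all vertices. Then $g_1$ is $r$-accurate at each vertex within distance $r$ of $M$, and $g_2$ is $r$-accurate at every other vertex.
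\end{proof}

\subsection{Clocks}

Let $\Omega$ be a linearly ordered set. A \emph{schedule} is a function $a:\Omega\to\BR$ such that $\{y:a(y)\le t\}$ is finite for every $t$. We call $a(y)$ the \emph{time} of $y$, and we write $n_a(Y,t)=|\{y\in Y:a(y)\le t\}|$. A \emph{cut} is a downward closed set $X\subseteq\Omega$, and $X_{>z}$ is the set of its elements above $z$.

For an interval $I=[t,t']$ and $\epsilon>0$, define the \emph{clock}
\[
\theta_{I,\epsilon}(a,X)=\min_{z\in X\cup\{-\infty\}}\Bigl(n_a(X_{>z},t)+\epsilon\dist(a(z),I)\Bigr).
\]
For $z=-\infty$ we take $X_{>z}=X$ and omit the second term. The minimum is attained because $a$ is a schedule. Roughly, the clock counts the early points between the end of the cut and the nearest point whose time is close to $I$.

\begin{lemma}\label{lem:clock}
Write $\theta=\theta_{I,\epsilon}$.
\begin{enumerate}
\item[(i)] For schedules $a,b$, we have $|\theta(a,X)-\theta(b,X)|\le\epsilon\|a-b\|_\infty$.
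\item[(ii)] Let $X\subseteq X'$ be cuts, let $n=n_a(X'\setminus X,t)$, and suppose $\epsilon\dist(a(y),I)\ge\kappa$ for every $y\in X'\setminus X$. Then
\[
\min\{\theta(a,X)+n,\kappa\}\le\theta(a,X')\le\theta(a,X)+n .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $z$ attain $\theta(a,X)$. If no $y\in X_{>z}$ satisfies $b(y)\le t<a(y)$, use the same $z$ for $b$; the count does not increase. Otherwise use the largest such $y$. Then $n_b(X_{>y},t)\le n_a(X_{>z},t)$ and $\dist(b(y),I)\le\|a-b\|_\infty$. In both cases $\theta(b,X)\le\theta(a,X)+\epsilon\|a-b\|_\infty$, and (i) follows by symmetry.

For (ii), the choices $z\in X\cup\{-\infty\}$ contribute exactly $\theta(a,X)+n$ to the minimum defining $\theta(a,X')$. Every other choice contributes at least $\kappa$.
\end{proof}

\begin{proposition}\label{prop:anchor}
Let $S\ge600$ be an integer and let $G$ be a finite digraph. Suppose each vertex $v$ has a schedule $a_v$ on $\Omega$, a cut $X_v$ and a point $z_v\in X_v$. Put $u_v=a_v(z_v)$, and assume the following.
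\begin{enumerate}
\item For every vertex, $u_v\ge(4S)^9$ and $n_{a_v}((X_v)_{>z_v},u_v)\le S$.
\item For every arc $vw$, we have $\|a_v-a_w\|_\infty\le1$, $X_v\subsetneq X_w$ and $u_v\le u_w$.
\item For every arc $vw$, the number $n(v,w)$ of points in the \emph{gap} $X_w\setminus X_v$ with $a_v$-time at most $0$ lies in $[1,S]$. All other points of the gap have $a_v$-time at least $\max\{u_w,u_v+24S\}$.
\end{enumerate}
Then $\chi(G)=O(S^3)$.
\end{proposition}
\begin{proof}
We divide the arcs into three classes and color each class with $O(S)$ colors.

\emph{Class 1: $u_w\le8u_v$.} Here the only lower bound on $u_v$ that we use is $u_v\ge24S$. Let $t_v$ be the largest power of $3/2$ that is at most $u_v$. The exponents at the ends of an arc differ by at most $6$, so the exponent modulo $7$ handles arcs with $t_v\ne t_w$.

Now suppose $t_v=t_w=t$, and write $\theta=\theta_{\{t\},1/4}$. We have $t\ge16S$ and $u_v-t\le t/2$. Every point of the gap therefore has $a_v$-time at distance at least $u_v-t+8S$ from $t$. The choice $z=z_v$ gives $\theta(a_v,X_v)\le S+(u_v-t)/4$. Lemma \ref{lem:clock}(ii), with $\kappa=2S+(u_v-t)/4$, yields $\theta(a_v,X_w)=\theta(a_v,X_v)+n(v,w)$. By part (i), the function $v\mapsto2\theta_{\{t_v\},1/4}(a_v,X_v)$ changes along the arc by an amount in $[1,2S+1]$.

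\emph{Class 2: $8u_v<u_w\le u_v^4$.} Put $\lambda=24S$, and let $\psi(x)=x$ for $x\le\lambda$ and $\psi(x)=\lambda(1+\ln(x/\lambda))$ for $x\ge\lambda$. This function is strictly increasing, unbounded and $1$-Lipschitz. Replace every $a_v$ by $\psi\circ a_v$. On arcs of this class $\psi(u_w)\ge\psi(u_v)+\lambda$, so the hypotheses persist, with $\psi(u_v)\ge24S$ as the lower bound in (1). Since $u_v\ge\lambda^2$, we also have
\[
\psi(u_w)\le\lambda(1+4\ln u_v)\le8\psi(u_v).
\]
The argument for Class 1 now applies.

\emph{Class 3: $u_w>u_v^4$.} Give each arc the weight $n(v,w)/S$. Put $r_i=(4S)^{3^i}$ and $t_i=r_{i+2}$ for $i\ge0$. An arc $vw$ of this class has \emph{level} $i$ if $t_i\le u_v<t_{i+1}$. By (1), every arc has a level. Let $G_i$ consist of all the vertices and the arcs of level at least $i$. We show by downward induction that $G_i$ is $(2,r_i)$-flat. For large $i$ it has no arcs, and there is nothing to prove.

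Suppose $G_{i+1}$ is $(2,\rho)$-flat, where $\rho=r_{i+1}$. Set $I=[t_i,t_{i+1}]$, $\kappa=t_i/\rho=\rho^2$, and
\[
h(v)=\min\{\theta_{I,1/\rho}(a_v,X_v),\kappa\}.
\]
For an arc $vw$ of $G_i$ we have $u_w>t_i^4\ge2t_{i+1}$. So every point of its gap has $a_v$-time at distance at least $t_i$ from $I$, and Lemma \ref{lem:clock} gives
\begin{equation}\label{eq:tick}
\bigl|h(w)-\min\{h(v)+n(v,w),\kappa\}\bigr|\le1/\rho .
\end{equation}
In particular, $h$ changes by at most $2S$ along each arc of $G_i$. If $vw$ has level exactly $i$, then $u_v\in I$, and the choice $z=z_v$ gives $h(v)\le S$.

Fix a vertex $x$. If no walk of length at most $\rho$ from $x$ in $G_i$ uses an arc of level $i$, then all these walks lie in $G_{i+1}$. One of the two functions for $G_{i+1}$ is then $\rho$-accurate at $x$ in $G_i$. Otherwise, every vertex within distance $\rho$ of $x$ in $G_i$ has $h\le S+4S\rho\le\kappa-S$. Then (\ref{eq:tick}) shows that $h/S$ is $\rho$-accurate at $x$. Thus $G_i$ is $(3,r_i^3)$-flat, and Lemma \ref{lem:merge} completes the induction.

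Finally, let $g_1,g_2$ show that $G_0$ is $(2,4S)$-flat. Label each vertex with an index $k$ for which $g_k$ is $4S$-accurate there. If both ends of an arc have label $k$, then $2Sg_k$ changes along it by an amount in $[1,2S+1]$. So $O(S)$ colors suffice for this class too.
\end{proof}

\section{Upper bound for uncertainty graphs}\label{sec:rank}

Increasing $\ell$ only adds edges, so we assume $\ell\ge20$. Fix the parameters
\[
K=3\ell^2,\qquad\mu=4\ell(K+2)+\ell,\qquad T=2\mu(\ell+1),\qquad S=2\ell^2,\qquad M=\ell(4S)^9 .
\]
Extend every ranking to a bijection $\BQ\to\{1,2,\ldots\}$, using one fixed enumeration of $\BQ\setminus[N]$ for the ranks above $N$. Rankings are now schedules on $\BQ$, and every interval of positive length has infinitely many points. Let $X_p=\{y\in\BQ:y\le\alpha_p\}$. Orient each edge as $p\to q$ with $\alpha_p<\alpha_q$, so that its gap is $(\alpha_p,\alpha_q]$. Exactly one point has any given positive integer time. Hence adjacent $p,q$ satisfy
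\begin{equation}\label{eq:flux}
|n_p(Y,t)-n_q(Y,t)|\le\ell\qquad\text{for all }Y\subseteq\BQ\text{ and all }t .
\end{equation}

We give each vertex a bounded number of labels, each taking $\ell^{O(1)}$ values. An arc \emph{survives} if its ends agree in all labels assigned so far. It suffices to color the surviving arcs with $\ell^{O(1)}$ colors, and isolated vertices may be discarded at any stage.

\subsection{Making each arc a shift}

\begin{lemma}\label{lem:window}
There is a labeling with $\ell^{O(1)}$ values for which the following holds. Each end $p$ of a surviving arc has points $x_{-K}(p)<\cdots<x_K(p)$, of time at most $T$, with $x_0(p)=\alpha_p$. For each surviving arc $p\to q$ there is $j\in[\ell]$ such that $x_s(q)=x_{s+j}(p)$ whenever $|s|\le K-\ell$.
\end{lemma}
\begin{proof}
The first label is $n_p(X_p,T)$. For a surviving arc, (\ref{eq:flux}) gives
\[
n_p(X_q\setminus X_p,T)=n_p(X_q,T)-n_q(X_q,T)\le\ell .
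\]
The second label is an integer $t\in[\mu,T-\mu]$ at distance at least $\mu$ from the times of the $\ell$ smallest points $y>\alpha_p$ with $p(y)\le T$, or of all such points if there are fewer. At most $\ell(2\mu-1)$ integers are excluded, so $t$ exists. For a surviving arc, every point of the gap now has both its $p$-time and its $q$-time at distance at least $4\ell(K+2)$ from $t$. The point $\alpha_q$ of the gap has time at most $t$ in both schedules.

Let $\theta^-(p)=\theta_{\{t\},1/(4\ell)}(p,X_p)$. Define $\theta^+(p)$ in the same way, using the reversed order of $\BQ$ and the cut $\BQ\setminus X_p$. The last two labels are $\lfloor2\min\{\theta^\pm(p),K+2\}\rfloor$. If a surviving arc had $\theta^-(p)\le K+1$, then Lemma \ref{lem:clock} with $\kappa=K+2$ would give $\theta^-(q)\ge\theta^-(p)+3/4$, and the labels would differ. So $\theta^-(p)>K+1$, and equality of labels gives $\theta^-(q)\ge K+1$. Reversing the order and the roles of $p$ and $q$ gives $\theta^+(p),\theta^+(q)\ge K+1$.

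The choice $z=-\infty$ in these clocks shows that there are at least $K+1$ points of time at most $t$ on each side of the cut. Let $x_{-K}(p),\ldots,x_K(p)$ be consecutive such points, with $x_0(p)=\alpha_p$. If $z\in[x_{-K}(p),x_K(p)]$, then its counting term in the appropriate clock is at most $K$, and so $|p(z)-t|\ge4\ell$. Thus $p$ and $q$ have the same points of time at most $t$ in this interval. The conclusion follows with $j=n_p(X_q\setminus X_p,t)\in[\ell]$.
\end{proof}

\subsection{Comparing consecutive blocks}

For $d\in[\ell]$, $-K\le s\le K-d$ and $k\in[\ell+1]$, let $\sigma_k^p(s,d)$ be the $k$th smallest $p$-time in the interval $(x_s(p),x_{s+d}(p)]$. Label $p$ with an integer $o\in[T,M]$ such that all these numbers are at distance greater than $\ell$ from $o+M\BZ$. There are at most $2K\ell(\ell+1)$ numbers, each excluding at most $2\ell+1$ values, so $o$ exists.

Round each $\sigma_k^p(s,d)$ up to the next element of $o+M\BZ$. Call the result $\bs_k^p(s,d)$, and let $\bs^p(s,d)$ be the vector of these $\ell+1$ values. Its first coordinate is always $o$, because the interval contains a point of time at most $T$. Passing from $p$ to $q$ changes the $k$th smallest time in a fixed interval by at most $\ell$. So a surviving arc with shift $j$ satisfies
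\begin{equation}\label{eq:round}
\bs^q(s,d)=\bs^p(s+j,d)\qquad\text{whenever }|s|,|s+d|\le K-\ell .
\end{equation}

Define $\omega^p(s,d)=0$ if $\bs^p(s,d)=\bs^p(s+d,d)$. Otherwise let $k\ge2$ be the first coordinate in which these vectors differ. Set $\omega^p(s,d)=+k$ if the second vector is larger there, and $\omega^p(s,d)=-k$ if it is smaller. Regard $\omega^p(s)=(\omega^p(s,d))_{d\in[\ell]}$ as one letter, and form the word
\[
W_p=(\omega^p(s))_{|s|\le K-3\ell}.
\]

\begin{lemma}\label{lem:period}
After one further labeling with $\ell^{O(1)}$ values, each connected component of the surviving graph has an integer $d\in[\ell]$ and a symbol $\omega$ with the following properties. The shift $j$ of each arc is a multiple of $d$, and $\omega^p(id,d)=\omega$ for every vertex $p$ and all $|i|\le2\ell$.
\end{lemma}
\begin{proof}
By (\ref{eq:round}), if $p\to q$ survives, then $W_q$ is one of the $\ell$ words $(\omega^p(s+j))_{|s|\le K-3\ell}$ with $j\in[\ell]$. Encode words as integers below $2^b$, where $b=\ell^{O(1)}$. The product of the nonzero differences between $W_p$ and these $\ell$ words has fewer than $b\ell$ prime factors. So one of the first $b\ell$ primes does not divide it. Label $p$ with such a prime and the residue of $W_p$ modulo that prime.

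Every surviving arc now has $W_p=W_q$. Hence the word is constant on each component, and the shift $j$ of every arc is a period of it. Let $d$ be its least period. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $d+j$ with periods $d$ and $j$ has period $\gcd(d,j)$. Therefore $d$ divides $j$. Since $2\ell^2\le K-3\ell$, the symbols $\omega^p(id,d)$ with $|i|\le2\ell$ are all equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We color each component separately. Fix one, with $d$ and $\omega$ as in Lemma \ref{lem:period}, and consider the \emph{blocks} $B_i(p)=(x_{id}(p),x_{(i+1)d}(p)]$. Abbreviate $\bs^p_k(id,d)$ to $\bs_k(i)$. For an arc $p\to q$, put $g=j/d\in[\ell]$. Then $B_i(q)=B_{i+g}(p)$, these blocks have the same rounded vector, and the gap is $B_0(p)\cup\cdots\cup B_{g-1}(p)$.

\emph{Case $\omega=0$.} The number $\tau=\bs_{\ell+1}(i)$ is the same for $0\le i\le\ell$, and by (\ref{eq:round}) it is the same for all vertices of the component. Each of these blocks contains between $\ell+1$ and $\ell+1+M$ points of time at most $\tau$. By (\ref{eq:flux}), the function $p\mapsto n_p(X_p,\tau)$ increases along each arc by at least $1$ and at most $\ell(\ell+1+M)+\ell$. This gives a coloring with $\ell^{O(1)}$ colors.

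\emph{Case $\omega=+k$.} We use only indices in $[-2\ell,\ell]$. The number $\tau=\bs_{k-1}(i)$ is independent of $i$ and of the vertex, while
\[
\tau\le\bs_k(-2\ell),\qquad\bs_k(i)\ge\bs_k(i-1)+M\quad(i>-2\ell).
\]
Thus for $i>-2\ell$ the block $B_i(p)$ has exactly $k-1$ points of time at most $\tau$, and all its other points have time greater than $\bs_k(i-1)$.

Put $a_p=(p-\tau)/\ell$, and let $z_p$ be the point with the $k$th smallest time in $B_{-\ell-2}(p)$. We check the hypotheses of Proposition \ref{prop:anchor}. First, $p(z_p)>\bs_k(-\ell-3)\ge\tau+M$, so $u_p>(4S)^9$. Each of the blocks $B_{-\ell-2}(p),\ldots,B_{-1}(p)$ has at most $k-1\le\ell$ points other than $z_p$ of time at most $p(z_p)$. The total is at most $\ell(\ell+2)\le S$, which proves (1).

For an arc $p\to q$, we have $\|a_p-a_q\|_\infty\le1$. The time $q(z_q)$ rounds up to $\bs_k(g-\ell-2)$, in the indexing of $p$. As $1\le g\le\ell$, it follows that
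\[
p(z_p)<q(z_q)\le\bs_k(-2),
\]
which proves (2). The gap has $g(k-1)\in[1,S]$ points of $p$-time at most $\tau$. Its other points have $p$-time greater than $\bs_k(-1)\ge q(z_q)+M$, and $M/\ell\ge24S$. This proves (3), so the component has chromatic number $O(S^3)$.

\emph{Case $\omega=-k$.} Reverse the order of $\BQ$, replace each cut by its complement, reverse every arc, and renumber $B_i$ as $B_{-1-i}$. The head of an arc again has the blocks of its tail shifted by $g$. The $k$th coordinate now increases from each block to the next throughout the index range $[-2\ell,\ell]$, and the earlier coordinates are constant. So the preceding case applies.

Combining these colorings with the labels gives a proper coloring of $\MU_{N,\ell}$ with $\ell^{O(1)}$ colors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compress}]
Let Alice have ranking $p$ and item $y$, with $p(y)=k$. Let $p^y$ be obtained by moving $y$ to the top, so that $\|p^y-p\|_\infty\le k$. She sends $k$ in a prefix-free code, followed by the color of $p^y$ in a fixed coloring of $\MU_{N,2k+2\ell}$ given by Theorem \ref{thm:rank}.

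Bob finds any ranking $p'$ within distance $\ell$ of his own, and any item $y'$, that would produce the same message. Then $p^y$ and $(p')^{y'}$ have the same color and are within distance $2k+2\ell$, so $y'=y$. The message has length $O(\log(k+\ell))$. Since $k\le1/P(y)$, its expected length is $O(H(P)+\log(\ell+1))$.
\end{proof}

\section{Lower bound for chain graphs}\label{sec:lower}

For a graph $G$ and an integer $r\ge2$, the \emph{restricted neighborhood graph} $RN_r(G)$ has as vertices the pairs $(v,S)$, where $S$ is a set of at most $r$ neighbors of $v$. Pairs $(v,S)$ and $(w,S')$ are adjacent if $w\in S$ and $v\in S'$. We use the following case of a theorem of Golowich, which extends an argument of \cite{EFH}.

\begin{theorem}[{\cite[Theorem 2]{Gol}}]\label{thm:gol}
If $\chi(RN_r(G))=n$, then $\chi(G)\le2^{2n+2^{n/2^{r-2}}}$.
\end{theorem}

In the base graph used in \cite{Gol}, accommodating one neighbor can require two new elements. In a shift graph it requires only one.

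\begin{proof}[Proof of the lower bound in Theorem \ref{thm:chain}]
Let $G$ be the shift graph on increasing $(2\delta-1)$-tuples from $[m]$. For each increasing sequence $x_{1-\delta}<\cdots<x_\delta$, it joins $(x_{1-\delta},\ldots,x_{\delta-1})$ to $(x_{2-\delta},\ldots,x_\delta)$. For large $m$ it satisfies $\chi(G)\ge\log^{(2\delta-2)}m$; see the proof of \cite[Theorem 2.1]{Lin}.

Put $r=R-2\delta+1$. Given a vertex $(v,S)$ of $RN_r(G)$ with $v=(x_{1-\delta},\ldots,x_{\delta-1})$, let $A_i=\{x_{-i},\ldots,x_i\}$ for $i<\delta$. Let $A_\delta$ consist of all entries of $v$ and of the tuples in $S$. Then $|A_\delta|\le2\delta-1+r=R$. Adjacent pairs give chains with different initial elements. The inclusions $A_i\subseteq B_{i+1}$ and $B_i\subseteq A_{i+1}$ follow from the shift for $i<\delta-1$, and from $v\in S'$ and $w\in S$ for $i=\delta-1$. So we have a homomorphism $RN_r(G)\to U(m,R,\delta)$.

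With $n=\chi(U(m,R,\delta))$, Theorem \ref{thm:gol} gives $\log^{(2\delta-1)}m\le2n+2^{n/2^{r-2}}$ for large $m$. Thus $n\to\infty$, and taking one more logarithm gives $n\ge(2^{r-2}-o(1))\log^{(2\delta)}m$.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:chain} determines the exponent in the coefficient of $\log^{(2\delta)}m$ up to a constant factor when $R\ge3\delta$. For fixed $\delta\ge2$, it leaves the base of the exponential between $2$ and $4$. It also leaves a gap when $R-2\delta$ is much smaller than $R$.

Theorem \ref{thm:rank} answers the ranking question of \cite{HS}, with a message length that is optimal up to a constant factor. Corollary \ref{cor:compress} then gives compression independent of $N$ whenever close priors induce close rankings. For example, if the probabilities under $P$ decrease geometrically with a fixed ratio $\beta<1$, then any prior within a factor $2^\Delta$ of $P$ moves each item by at most $2\Delta/\log(1/\beta)$ places.

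We have not settled the compression problem for arbitrary close priors. There an item of rank $k$ may move by order $k$ places, and (\ref{eq:flux}) fails. Proposition \ref{prop:anchor} places no restriction on how many points appear at each time, but the reduction to it in Section \ref{sec:rank} depends on (\ref{eq:flux}). Whether a deterministic scheme with no error can have length independent of $N$ in that generality remains open.

\end{document}
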